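\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LK}{\mathbf{LK}}
\newcommand{\LJ}{\mathbf{LJ}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\Len}{\mathrm{Len}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Sm}{\mathrm{Small}}
\newcommand{\Face}{\mathrm{Face}}
\newcommand{\Odd}{\mathrm{Odd}}
\newcommand{\Bd}{\mathrm{Bd}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Rep}{\mathrm{Rep}}
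\renewcommand{\phi}{\varphi}

\begin{document}

\title{The Cost of DeSkolemization in Logic without Equality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Skolem functions can always be removed from a classical first-order proof. It is a long-standing question whether a polynomial increase in size suffices when cuts are allowed. We settle this question for predicate logic without equality. A Skolem function of positive arity can be eliminated at polynomial cost exactly when it and all other function symbols of the language are at most unary. In every other case, one fixed Skolem axiom yields proofs of size $s$ of sentences that require size $2^{\Omega(s/\log^2 s)}$ without it. The same characterization holds for intuitionistic logic. If predicates may be introduced by definition, the classical gap is doubly exponential. Our starting point is the deSkolemization procedure of Baaz, Gamsakhurdia, Iemhoff and Jalali, which gives each Skolem term a variable of its own. We extend it to proofs with cuts in the unary case, and show that otherwise exponentially many variables are unavoidable.
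\end{abstract}

\noindent\textbf{Keywords:} Skolemization, proof complexity, speed-up, sequent calculus, finite-variable logic.

\section{Introduction}

Skolemization replaces an assumption $\forall\bar x\exists y\,\phi(\bar x,y)$ by $\forall\bar x\,\phi(\bar x,f(\bar x))$, where $f$ is a new function symbol. This adds no consequences in the original language, which is why theorem provers may use it freely. Recovering a proof from the original assumption is called \emph{deSkolemization}. The textbook methods begin by eliminating cuts, and their cost is non-elementary.

Pudl\'ak asked whether a single Skolem axiom can give a superexponential speed-up over predicate calculus \cite[Problem 22]{CK}. Subsequent work has concentrated on the more basic question of whether deSkolemization is polynomial. Avigad \cite{Avigad} proved that it is in theories that code finite functions, and de Nivelle \cite{deNivelle} gave a polynomial translation for resolution proofs. Baaz, Hetzl and Weller \cite{BHW} obtained exponential upper and lower bounds for cut-free proofs. Their lower bound requires the resulting proof to be cut-free as well. For logic without equality, Komara \cite{Komara} eliminated one Skolem function with a linear increase in length, under a restriction on its occurrences in cut formulas. He records the general problem as open, both with and without equality.

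Baaz, Gamsakhurdia, Iemhoff and Jalali \cite{BGIJ} study a different question, namely which intermediate logics admit deSkolemization at all. Building on Aguilera and Baaz \cite{AB}, they replace each Skolem term $t$ of a cut-free proof by a variable $a_t$. The witnessing property of $a_t$ becomes an additional hypothesis, and these hypotheses are discharged along the acyclic dependency order of the variables. We use this idea to study the size of proofs with cuts.

Our main result characterizes the languages without equality in which deSkolemization is polynomial: they are those in which every function symbol, including $f$, is at most unary (Theorem~\ref{thm:main}). In the unary case, the variables $a_t$ can be quantified inside the cut formulas, so no cut has to be eliminated. With one binary symbol, a short cut formula can speak about exponentially many Skolem terms. We prove that \emph{every} proof without the Skolem axiom may then need exponentially many variables (Theorem~\ref{thm:speedup}). We know of no earlier superpolynomial lower bound for this problem in the calculus with unrestricted cuts and without equality. The bound refutes polynomial deSkolemization, but it is not superexponential, as Pudl\'ak's wording asks. We do obtain a doubly exponential bound when the calculus allows definitions (Corollary~\ref{cor:def}).

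The absence of equality is an obstacle to finding the short proofs. A Skolem function need not respect any equivalence relation of the original language, so it may choose different witnesses for two descriptions of the same object. We overcome this by defining finite approximations to a congruence for $f$. Here we also use Solovay's shortening technique and the formula compression of Ferrante and Rackoff; see \cite{Pudlak} for both. For the lower bound we adapt the parity constructions of Tseitin \cite{Tseitin} and of Cai, F\"urer and Immerman \cite{CFI}, gluing local structures as in \v{C}ech cohomology. The use of a semantics that is sound only for proofs with few variables comes from algebraic logic; see \cite{HHM}.

\section{Preliminaries}

A language $\calL$ has infinitely many predicate symbols of each arity and an arbitrary set of function symbols. It has no equality symbol. Constants are function symbols of arity $0$.

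\subsection{Sequent Calculi}

We use Gentzen's calculi $\LK$ and $\LJ$ with cut, as in \cite[Table 1]{BGIJ}, and allow axioms $A\Rightarrow A$ for all formulas $A$. The calculus $\LK^=$ has in addition the symbol $=$ and all quantifier-free instances of the equality axioms. A \emph{proof} is a sequence of sequents, each an axiom or obtained from earlier ones by a rule. Its \emph{size} is its number of symbol occurrences, where a variable counts as one symbol. Writing the indices of variables in binary would cost a logarithmic factor.

The following observation lets us obtain short proofs from semantic arguments.

\begin{lemma}\label{lem:fixed}
Let $S$ be a fixed valid sequent. Let $S'$ result from $S$ by substituting formulas of size at most $n$ for some predicate symbols, without capture of variables. Then $S'$ has an $\LK$-proof of size $O(n)$, where the constant depends only on $S$.
\end{lemma}

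\begin{proof}
By completeness, fix a proof of $S$. Rename its auxiliary variables apart from those of the substituted formulas, and substitute throughout. The number of sequents is fixed, and so are the sizes of the argument terms.
\end{proof}

\subsection{Skolemization}

Throughout, $f\notin\calL$ is a function symbol of arity at least $1$. (A Skolem constant is removed by a single inference $(\exists L)$.)

\begin{definition}
For an $\calL$-formula $\phi(\bar x,y)$ with no further free variables, its \emph{Skolem axiom} is
\[
\Sk_\phi:=\forall\bar x\,\phi(\bar x,f(\bar x)).
\]
A calculus has \emph{polynomial deSkolemization} for $(\calL,f)$ if there is a polynomial $p$ with the following property. For every such $\phi$ and every $\calL$-sentence $A$, if $\Sk_\phi\Rightarrow A$ has a proof of size $s$ in the language $\calL\cup\{f\}$, then
\[
\forall\bar x\exists y\,\phi(\bar x,y)\Rightarrow A
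\]
has a proof of size at most $p(s)$ in $\calL$.
\end{definition}

\section{The characterization}

We can now state the main result.

\begin{theorem}\label{thm:main}
$\LK$ has polynomial deSkolemization for $(\calL,f)$ if and only if $f$ is unary and all function symbols of $\calL$ are at most unary.
\end{theorem}

The direction $(\Leftarrow)$ is proved in Section~\ref{sec:unary}. The direction $(\Rightarrow)$ holds in the following stronger form.

\begin{theorem}\label{thm:speedup}
Suppose that $f$ or some function symbol of $\calL$ has arity at least $2$. Then there are an $\calL$-formula $\phi$ with $\forall\bar x\exists y\,\phi$ valid, and valid $\calL$-sentences $A_h$ of size $O(h)$, for $h\geq3$, over a fixed finite signature, such that:
\begin{enumerate}
\item $\Sk_\phi\Rightarrow A_h$ has an $\LK$-proof of size $O(h^2 2^h)$;
\item every $\LK^=$-proof of $\ \Rightarrow A_h$, in any language, contains at least $2^{2^h/3-2}$ distinct variables.
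\end{enumerate}
If $f$ has arity at least $2$, then $\phi$ and $A_h$ contain no function symbols.
\end{theorem}

Since $\forall\bar x\exists y\,\phi$ has a fixed proof, assuming it saves only a constant number of variables. Hence Theorem~\ref{thm:speedup} gives the direction $(\Rightarrow)$ of Theorem~\ref{thm:main}. If $s$ denotes the bound in item 1, the bound in item 2 is $2^{\Omega(s/\log^2s)}$. We postpone the two items to Sections~\ref{sec:short} and~\ref{sec:long}.

\section{From unary symbols to polynomial deSkolemization}\label{sec:unary}

In this section all function symbols are at most unary. Every term then contains exactly one variable or constant, its \emph{root}. A \emph{Skolem term} is a term of the form $f(t)$. It is \emph{exposed} in a formula or sequent if it has an occurrence there, possibly inside a larger term, whose root is not bound. Skolem subterms of exposed terms are exposed.

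Fix $\phi(x,y)$. Let $\forall x'\exists y'\,\phi'(x',y')$ be an alphabetic variant of $\forall x\exists y\,\phi(x,y)$ written with new variables, and call it $T$.

\begin{definition}
Take a new variable $a_u$ for each Skolem term $u$. Put $t^*=t$ for variables and constants, and
\[
g(t)^*=g(t^*)\quad(g\neq f),\qquad f(t)^*=a_{f(t)}.
\]
The \emph{critical formula} of $f(t)$ is $\kappa(f(t)):=\phi'(t^*,a_{f(t)})$. Extend $*$ to formulas by applying it to the arguments of atoms, letting it commute with the connectives, and setting
\begin{align*}
(\forall xB)^*&:=\forall x\forall a_{u_1}\dots\forall a_{u_r}\Big(\bigwedge_i\kappa(u_i)\to B^*\Big),\\
(\exists xB)^*&:=\exists x\exists a_{u_1}\dots\exists a_{u_r}\Big(\bigwedge_i\kappa(u_i)\wedge B^*\Big).
\end{align*}
Here $u_1,\dots,u_r$ are the Skolem terms with root $x$ exposed in $B$, in order of first occurrence. If $r=0$, the conjunction is omitted.
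\end{definition}

Thus $B^*$ does not contain $f$, and $B^*=B$ if $B$ does not contain $f$. The variable $a_u$ is free in $B^*$ only if $u$ is exposed in $B$. The following lemma says that the translation commutes with substitution.

\begin{lemma}\label{lem:subst}
Let $B,x,u_1,\dots,u_r$ be as above, and let the root of $t$ be different from $x$ and not bound in $B$. Let $\rho$ substitute $t^*$ for $x$ and $a_{u_i[t/x]}$ for $a_{u_i}$. Then each $u_i[t/x]$ is exposed in $B[t/x]$, and
\[
B^*\rho=(B[t/x])^*,\qquad \kappa(u_i)\rho=\kappa(u_i[t/x]).
\]
\end{lemma}

\begin{proof}
The first assertion is clear. Let $v$ be a term occurring in $B$ with free root $x$. If $v$ does not contain $f$, then $v^*\rho=v[t^*/x]=(v[t/x])^*$. Otherwise $v=g_1\dots g_k(u_i)$ for some $i$ and some $g_1,\dots,g_k\in\calL$, and both $v^*\rho$ and $(v[t/x])^*$ equal $g_1\dots g_k(a_{u_i[t/x]})$. This proves the equations for critical formulas and for atoms.

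Continue by induction on subformulas. A quantifier on a variable $z\neq x$ binds only $z$ and variables $a_u$ with $u$ of root $z$. The substitution neither changes nor creates terms of root $z$. So this block of quantifiers and its critical formulas are unchanged, and nothing is captured. Below a quantifier on $x$, neither substitution has any effect.
\end{proof}

For a sequent $S=(\Gamma\Rightarrow\Delta)$, let $\mathcal K_S$ consist of the critical formulas of the Skolem terms exposed in $S$, and put
\[
S^*:=(T,\mathcal K_S,\Gamma^*\Rightarrow\Delta^*).
\]
The next lemma adapts the discharging step of \cite{AB,BGIJ}.

\begin{lemma}\label{lem:discharge}
Let $S'$ be $S^*$ with $k$ further critical formulas in the antecedent. Then $S^*$ is derivable from $S'$ by $O(k)$ inferences.
\end{lemma}

\begin{proof}
After contractions, the additional formulas belong to distinct terms not exposed in $S$. Let $u=f(t)$ be a longest such term. The variable $a_u$ is not free in $S^*$. It occurs in $\kappa(u')$ only if $u$ is a subterm of $u'$, so it occurs in no additional formula except $\kappa(u)$. Therefore $(\exists L)$ replaces $\kappa(u)$ by $\exists y'\phi'(t^*,y')$. This formula is absorbed into $T$ by $(\forall L)$ and contraction. Repeat.
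\end{proof}

\begin{proof}[Proof of $(\Leftarrow)$ of Theorem~\ref{thm:main}]
Let $\pi$ be a proof of $\Sk_\phi\Rightarrow A$ of size $s$. The end-sequent is closed, so by renaming free variables we may assume that no variable is both free and bound in $\pi$. We derive $S^*$ for each sequent $S$ of $\pi$ in turn.

$\bullet$ Axioms translate to axioms followed by weakenings.

$\bullet$ For a structural rule, a propositional rule or a cut, weaken the translated premises so that they contain all critical formulas of the premises and the conclusion. Apply the same rule, and then Lemma~\ref{lem:discharge}.

$\bullet$ Suppose $(\forall L)$ or $(\exists R)$ has auxiliary formula $B[t/x]$. By Lemma~\ref{lem:subst}, the translated premise contains $B^*\rho$, and its antecedent contains every $\kappa(u_i)\rho$. Form the implication or conjunction in the definition of $*$, and apply $(\forall L)$ or $(\exists R)$ to it $r+1$ times. Then apply Lemma~\ref{lem:discharge}.

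$\bullet$ Suppose $(\forall R)$ or $(\exists L)$ has auxiliary formula $B[z/x]$ and eigenvariable $z$. The exposed terms of root $z$ in the premise are exactly the $u_i[z/x]$. Hence $z$ and the variables $a_{u_i[z/x]}$ occur only in $(B[z/x])^*$ and in the $\kappa(u_i[z/x])$. Combine these formulas into an implication or conjunction, and apply $(\forall R)$ or $(\exists L)$ to it $r+1$ times.

Each $S^*$ involves $O(s)$ occurrences of critical formulas, each of size $O(s^2)$. Each inference is simulated by polynomially many inferences. We therefore obtain a proof of $T,(\Sk_\phi)^*\Rightarrow A$ of polynomial size. If $y$ is free in $\phi$, then
\[
(\Sk_\phi)^*=\forall x\forall a_{f(x)}\big(\phi'(x,a_{f(x)})\to\phi(x,a_{f(x)})\big),
\]
and otherwise $(\Sk_\phi)^*=\forall x\,\phi$. In both cases this formula and $T$ have polynomial proofs from $\forall x\exists y\,\phi$. Two cuts finish the proof.
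\end{proof}

Guarding variables by a relation in place of a Skolem function also underlies the translation of resolution proofs in \cite{deNivelle}. The following example shows where our argument needs unary symbols.

\begin{example}
For binary $f$, consider
\[
\forall x\exists z\,R(f(x,z),f(y,z))\Rightarrow\exists z\,R(f(y,z),f(y,z)).
\]
A translation of the above kind would give the antecedent two independent witnesses below $\exists z$, while the succedent would require a single one. Substitution has identified two Skolem terms under a quantifier, and Lemma~\ref{lem:subst} fails.
\end{example}

\section{Short proofs with a Skolem function}\label{sec:short}

In this section we define the sentences $A_h$ and prove item 1 of Theorem~\ref{thm:speedup}. Informally, every binary string has two copies. Our axioms rule out a choice of one copy of each string of length $2^h$. A Skolem function for concatenation makes such a choice definable.

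\subsection{The sentences}

Fix $h\geq3$, put $m=2^h$, and let $N$ be the largest integer with $3N^3\leq2^m$. Then $N\geq4$ and $N-1\geq2^{m/3-2}$.

Let $\TT$ be the product of three cycles of length $N$, viewed as a cubical complex. It has $3N^3$ edges, $3N^3$ square faces and $N^3$ cubes. A \emph{$k$-cochain} is a function from the $k$-dimensional cells to $\mathbb F_2$. Its coboundary $\delta$ assigns to each $(k+1)$-cell the sum of the values on its boundary, so $\delta\delta=0$. Fix a $3$-cochain $\tau$ that is $1$ on exactly one cube. Every face bounds exactly two cubes, so the values of a coboundary on the cubes sum to $0$. Hence
\begin{equation}\label{eq:parity}
\delta c\neq\tau\qquad\text{for every $2$-cochain $c$.}
\end{equation}

Order the edges of each face, and the faces and edges of each cube, in a translation-invariant way. If $\bar z$ is a $12$-tuple indexed like the edges of a cube, then $\bar z^{\,j}$ denotes the quadruple corresponding to the ordered edges of its $j$th face. Name the edges of $\TT$ by distinct binary strings of length $m$, and separately do the same for the faces. Let $W$ be the set of nonempty binary strings, and let $(X_\sigma)_{\sigma\in W}$ enumerate the finite subsets of $W$.

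\begin{definition}
For a $2$-cochain $c$, the structure $\calM_c$ has domain $W\times\mathbb F_2$. For an element $u$, we write $[u]$ for its string and $|u|$ for the length of $[u]$, and call its second coordinate its \emph{bit}. The predicates are interpreted as follows:
\begin{center}
\begin{tabular}{lp{0.68\linewidth}}
$u\approx v$ & $u$ and $v$ are the same element;\\
$u\sim v$ & $[u]=[v]$;\\
$Q(v,w,u)$ & $[u]$ is the concatenation $[v][w]$;\\
$\Len(p,x)$ & $|p|=|x|$;\\
$\Add(p,q,r)$ & $|p|+|q|=|r|$;\\
$x\in w$ & $[x]$ belongs to $X_{[w]}$;\\
$\Sm(p,w)$ & $X_{[w]}$ has at most $2^{|p|-1}$ elements;\\
$\Face(x,\bar y)$ & $[x]$ names a face, and $[y_1],\dots,[y_4]$ name its edges in order;\\
$\Odd(x,\bar y)$ & $\Face(x,\bar y)$ holds, and the value of $c$ on this face plus the bits of $y_1,\dots,y_4$ is $1$.
\end{tabular}
\end{center}
\end{definition}

Only $\Odd$ depends on $c$. Note that $\approx$ is an ordinary predicate symbol, and no axiom will say that $f$ respects it.

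\begin{definition}\label{def:Ah}
Let $\Ax$ be the conjunction of the following formulas, each universally closed in all its free variables except $b_0$ and $b_1$.
\begin{itemize}
\item[(A1)] $\approx$ and $\sim$ are equivalence relations, and $\approx$ implies $\sim$. The predicate $\Len(p,x)$ respects $\sim$ in $x$. The predicate $\Odd(x,\bar y)$ respects $\sim$ in $x$ and $\approx$ in each $y_l$.
\item[(A2)] $\exists u\,Q(v,w,u)$.
\item[(A3)] $\neg(b_0\sim b_1)$ and $\Len(b_0,x)\leftrightarrow(x\sim b_0\vee x\sim b_1)$.
\item[(A4)] $\Add(p,p,r)$ implies\\ $\Len(r,x)\leftrightarrow\exists v\exists w\,(\Len(p,v)\wedge\Len(p,w)\wedge Q(v,w,x))$.
\item[(A5)] $\Len(p,v)\wedge\Len(p,v')\wedge Q(v,w,u)\wedge Q(v',w',u')$ implies\\ $u\sim u'\leftrightarrow(v\sim v'\wedge w\sim w')$.
\item[(A6)] $\exists w\forall x\,\neg(x\in w)$ and $\exists w\forall x\,(x\in w\leftrightarrow(x\in u\vee x\in v))$.
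\item[(A7)] $\Sm(b_0,u)\wedge x\in u\wedge y\in u\to x\sim y$.
\item[(A8)] $\Add(p,b_0,r)\wedge\Sm(r,w)$ implies\\ $\exists u\exists v\,\big(\Sm(p,u)\wedge\Sm(p,v)\wedge\forall x\,(x\in w\leftrightarrow(x\in u\vee x\in v))\big)$.
\item[(A9)] $\Add(q,q,q')\wedge\Add(p,q',r)\to\exists r'\,(\Add(p,q,r')\wedge\Add(r',q,r))$.
\item[(A10)] $\Face(x,\bar e)\wedge\Odd(x,\bar y)\to\bigwedge_{l=1}^4y_l\sim e_l$.
\item[(A11)] For every $w$ there are $x_1,\dots,x_6,e_1,\dots,e_{12}$ with $\bigwedge_{j=1}^6\Face(x_j,\bar e^{\,j})$ and
\[
\forall y_1\dots\forall y_{12}\Big(\bigwedge_{l=1}^{12}y_l\sim e_l\to\neg\bigwedge_{j=1}^6\big(x_j\in w\leftrightarrow\Odd(x_j,\bar y^{\,j})\big)\Big).
\]
\end{itemize}
Let $\Bd(p)$ be the formula
\[
\exists r\exists u\Big(\Add(b_0,p,r)\wedge\Sm(r,u)\wedge\forall x\forall\bar e\,\big(\Face(x,\bar e)\to x\in u\wedge\bigwedge_{l=1}^4\Len(p,e_l)\big)\Big).
\]
Writing $p_0$ for $b_0$, define
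\[
H:=\Ax\wedge\bigwedge_{j<h}\Add(p_j,p_j,p_{j+1})\wedge\Bd(p_h),\qquad
A_h:=\neg\exists b_0\exists b_1\exists p_1\dots\exists p_h\,H.
\]
\end{definition}

Call values of the parameters \emph{intended} if $[b_0]=0$, $[b_1]=1$ and $|p_j|=2^j$. By inspection, every conjunct of $H$ except (A11) is true in every $\calM_c$ under intended values. For $\Bd(p_h)$, recall that there are at most $2^m$ faces.

It remains to specify $\phi$. We also fix a term $F(v,w)$.

$\bullet$ \emph{$f$ has arity at least $2$.} Let $\phi$ be $\exists z\,Q(x_1,x_2,z)\to Q(x_1,x_2,y)$, and put $F(v,w):=f(v,w,b_0,\dots,b_0)$.

$\bullet$ \emph{$f$ is unary and $g\in\calL$ has arity at least $2$.} Write $g(v,w)$ for $g(v,w,b_0,\dots,b_0)$. Take one more binary predicate $P$, and add to $\Ax$
\begin{itemize}
\item[(A12)] $\exists y\,P(g(v,w),y)$ and $P(g(v,w),y)\to Q(v,w,y)$.
\end{itemize}
Let $\phi$ be $\exists z\,P(x,z)\to P(x,y)$, and put $F(v,w):=f(g(v,w))$. In $\calM_c$, let $g(v,w,\dots)$ be the element with string $[v][w][v][w]0$ and bit $0$, and let $P(x,y)$ mean $[x]=[y][y]0$. Then (A12) is true. The values of $g$ have odd length, so they never name edges.

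In both cases $\forall\bar x\exists y\,\phi$ is valid; it follows at once from the quantifier shift called ED in \cite{BGIJ}. Also in both cases, $\Sk_\phi$ and $\Ax$ imply
\begin{equation}\label{eq:F}
\forall v\forall w\;Q(v,w,F(v,w)).
\end{equation}

\subsection{Defining a choice of copies}

We would like to define the set of values of the complete binary $F$-terms of depth $h$ with leaves $b_0,b_1$. Without equality we cannot say that an element is such a value. It suffices, however, to describe each subterm up to an equivalence that the remaining applications of $F$ respect.

For predicate symbols $E$ and $G$, let $\Eq(E)$ say that $E$ is an equivalence relation contained in $\sim$. Let $\Rep(G,E,p)$ be the conjunction of:
\begin{itemize}
\item[(R1)] $G$ is closed under $E$, and $G(u)$ implies $\Len(p,u)$;
\item[(R2)] if $\Len(p,x)$, then $u\sim x$ for some $u$ with $G(u)$;
\item[(R3)] if $G(u)$, $G(u')$ and $u\sim u'$, then $E(u,u')$.
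\end{itemize}
Define
\begin{align*}
E^+(u,v)&:=u\sim v\wedge\forall w\,\big(E(F(u,w),F(v,w))\wedge E(F(w,u),F(w,v))\big),\\
G^\circ(u)&:=E(u,b_0)\vee E(u,b_1),\\
G^+(u)&:=\exists v\exists w\,\big(E(u,F(v,w))\wedge\forall z\,(E^+(z,v)\vee E^+(z,w)\to G(z))\big).
\end{align*}
It is important for the size estimate that $G$ occurs only once in $G^+$.

\begin{lemma}\label{lem:rep}
The following are logical consequences of $\Ax$ and \eqref{eq:F}:
\begin{enumerate}
\item $\Eq(\approx)$ and $\Eq(E)\to\Eq(E^+)$;
\item $\Eq(E)\to\Rep(G^\circ,E,b_0)$;
\item $\Eq(E)\wedge\Rep(G,E^+,p)\wedge\Add(p,p,r)\to\Rep(G^+,E,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 follows from (A1), as $E^+$ is an intersection of equivalence relations. Item 2 follows from (A1) and (A3).

For item 3, note that $E^+$ is an equivalence relation and $G$ is closed under it. So $G^+(u)$ says that $E(u,F(v,w))$ holds for some $v,w$ satisfying $G$. We check the three conditions.

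$\bullet$ (R1). Closure under $E$ is clear. If $v,w$ witness $G^+(u)$, then $\Len(r,F(v,w))$ by (A4) and \eqref{eq:F}. As $u\sim F(v,w)$, we get $\Len(r,u)$.

$\bullet$ (R2). Suppose $\Len(r,x)$. By (A4), there are $v,w$ with $\Len(p,v)$, $\Len(p,w)$ and $Q(v,w,x)$. Choose $v'\sim v$ and $w'\sim w$ satisfying $G$. Then $F(v',w')$ satisfies $G^+$, and $F(v',w')\sim x$ by (A5) and \eqref{eq:F}.

$\bullet$ (R3). Let $v,w$ witness $G^+(u)$, let $v',w'$ witness $G^+(u')$, and suppose $u\sim u'$. Then $F(v,w)\sim F(v',w')$, so $v\sim v'$ and $w\sim w'$ by (A5). Condition (R3) for $G$ gives $E^+(v,v')$ and $E^+(w,w')$. Thus consecutive members of
\[
u,\quad F(v,w),\quad F(v',w),\quad F(v',w'),\quad u'
\]
are related by $E$, and $E(u,u')$ follows.
\end{proof}

\subsection{From a choice of copies to a contradiction}

The next lemma does not use the Skolem axiom.

\begin{lemma}\label{lem:norep}
Let $G(u)$ be a formula of size $n$, possibly with parameters. Then the sequent $H,\Rep(G,\approx,p_h)\Rightarrow$ has an $\LK$-proof of size $O(hn+h^3)$.
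\end{lemma}

\begin{proof}
Define
\begin{align*}
C(x)&:=\exists y_1\dots\exists y_4\,\Big(\bigwedge_lG(y_l)\wedge\Odd(x,\bar y)\Big),\\
J(p)&:=\forall u\,\big(\Sm(p,u)\to\exists w\forall x\,(x\in w\leftrightarrow(x\in u\wedge C(x)))\big),\\
K(q)&:=\forall p\forall r\,\big(J(p)\wedge\Add(p,q,r)\to J(r)\big).
\end{align*}
Treating $G$ as a predicate symbol, we establish four consequences of $\Ax$.

$\bullet$ $J(b_0)$. Suppose $\Sm(b_0,u)$. By (A7) the members of $u$ are $\sim$-equivalent, and by (A1) the formula $C$ respects $\sim$. So we can take for $w$ either $u$ or an empty set.

$\bullet$ $K(b_0)$. Split the given set by (A8), apply $J(p)$ to both parts, and take the union of the results by (A6).

$\bullet$ $K(q)\wedge\Add(q,q,q')\to K(q')$. Use (A9) and apply $K(q)$ twice.

$\bullet$ $\neg(K(p)\wedge\Bd(p)\wedge\Rep(G,\approx,p))$. Assume all three formulas, and take $r,u$ as in $\Bd(p)$. From $J(b_0)$ and $K(p)$ we get $J(r)$. Hence there is $w$ such that $x\in w\leftrightarrow C(x)$ for all $x\in u$. Apply (A11) to $w$, obtaining $x_1,\dots,x_6$ and $e_1,\dots,e_{12}$. By $\Bd(p)$, we have $x_j\in u$ and $\Len(p,e_l)$ for all $j,l$. By (R2), choose $y_l\sim e_l$ satisfying $G$.

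We claim that $C(x_j)\leftrightarrow\Odd(x_j,\bar y^{\,j})$. The direction from right to left is immediate. Conversely, let $\bar z$ witness $C(x_j)$. By (A10), the entries of $\bar z$ are $\sim$-equivalent to those of $\bar y^{\,j}$. By (R3) they are $\approx$-equivalent, so (A1) gives $\Odd(x_j,\bar y^{\,j})$. Thus $x_j\in w\leftrightarrow\Odd(x_j,\bar y^{\,j})$ for all $j$, contradicting (A11).

By Lemma~\ref{lem:fixed}, each of these consequences has a proof of size $O(n)$ for the given formula $G$. We derive $K(p_0),\dots,K(p_h)$ in turn, and then the contradiction. Keeping $H$ as a single side formula, this takes $O(h)$ sequents of size $O(n+h)$. Extracting the conjuncts of $H$ costs $O(h^3)$.
\end{proof}

\begin{proof}[Proof of item 1 of Theorem~\ref{thm:speedup}]
Let $E_0$ be $\approx$, and let $E_{i+1}$ be $E^+$ with $E_i$ for $E$. Let $G_0$ be $G^\circ$ with $E_h$ for $E$. For $j<h$, let $G_{j+1}$ be $G^+$ with $G_j$ for $G$ and $E_{h-j-1}$ for $E$. New bound variables are used at each stage.

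The formula $E_i$ has fewer than $2^{i+1}$ atoms. Each has size $O(i+1)$, because $v$ and $w$ occur only once in $F(v,w)$. So $E_i$ has size $O(h2^i)$ for $i\leq h$. The formula $G_0$ has size $O(h2^h)$, and passing from $G_j$ to $G_{j+1}$ adds $O(h2^{h-j})$ symbols. Hence every $G_j$ has size $O(h2^h)$.

Assume $\Sk_\phi$ and $H$. By $O(h)$ instances of Lemma~\ref{lem:rep}, we derive first $\Eq(E_i)$ for $i\leq h$, and then $\Rep(G_j,E_{h-j},p_j)$ for $j\leq h$. By Lemma~\ref{lem:fixed}, each instance costs $O(h2^h)$. The last formula derived is $\Rep(G_h,\approx,p_h)$, so Lemma~\ref{lem:norep} yields a proof of $\Sk_\phi,H\Rightarrow$ of total size $O(h^22^h)$. Quantifying the parameters gives $\Sk_\phi\Rightarrow A_h$.

Since $\forall\bar x\exists y\,\phi$ is valid, every $\calL$-structure expands to a model of $\Sk_\phi$. Therefore $A_h$ is valid.
\end{proof}

\section{Long proofs without a Skolem function}\label{sec:long}

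No structure satisfies $H$. In this section we combine the structures $\calM_c$ into a semantics that does satisfy $H$, and that is sound for proofs with at most $N-2$ variables.

\subsection{Charts}

A \emph{box} is a subcomplex of $\TT$ obtained by deleting one edge from each of the three cycles and taking the product of the resulting paths.

\begin{lemma}\label{lem:box}
The following hold:
\begin{enumerate}
\item Any set of fewer than $N$ edges is contained in a box.
\item A box containing all edges of a face or cube contains that face or cube.
\item Let $U$ be an intersection of one or more boxes. Every cochain on $U$ of dimension $1$, $2$ or $3$ whose coboundary vanishes on $U$ is a coboundary on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge of $\TT$ excludes only one of the $N$ choices in one of the cycles, which gives item 1. A cell is missing from a box exactly when one of its factors is a deleted edge. In that case one of its edges is missing too, which gives item 2. For item 3, $U$ is a product of three disjoint unions of paths. Its components are therefore products of paths. These are contractible, so their cohomology vanishes in positive dimensions.
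\end{proof}

\begin{definition}
A \emph{chart} is a pair $\chi=(U,c)$, where $U$ is a box and $c$ is a $2$-cochain on $\TT$ with $\delta c=\tau$ on the cubes of $U$. A \emph{transition} between charts $(U,c)$ and $(U',c')$ is a $1$-cochain $\gamma$ on $\TT$ with $\delta\gamma=c+c'$ on the faces of $U\cap U'$.
\end{definition}

The zero cochain is a transition between a chart and itself. The following lemma provides all other charts and transitions that we need.

\begin{lemma}\label{lem:square}
Every box belongs to a chart, and there is a transition between any two charts. Moreover, arrange four charts in a cycle, and choose transitions for three of the four adjacent pairs. Then the fourth transition can be chosen so that the sum of all four vanishes on the edges common to the four boxes.
\end{lemma}

\begin{proof}
The first two assertions follow from item 3 of Lemma~\ref{lem:box}, applied to $\tau$ on $U$ and to $c+c'$ on $U\cap U'$. Cochains are extended to $\TT$ by zero.

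For the last assertion, choose any fourth transition, and let $\gamma$ be the sum of the four. On the common part of the boxes we have $\delta\gamma=0$, since the cochain of each chart is counted twice. Hence $\gamma=\delta\eta$ there, for some $0$-cochain $\eta$ on $\TT$. Add $\delta\eta$ to the fourth transition. It remains a transition because $\delta\delta\eta=0$.
\end{proof}

\subsection{A semantics for few variables}

Fix a set $V$ of at most $N-2$ variables. In this subsection, all free and bound variables belong to $V$.

Call an element of $W\times\mathbb F_2$ \emph{inert} if its string does not name an edge. An element \emph{lies in} a chart if it is inert or its string names an edge of the box. This depends only on the string. By Lemmas~\ref{lem:box} and~\ref{lem:square}, any $|V|+1$ elements lie in a common chart.

Expand each $\calM_c$ to the language under consideration. Interpret $=$ as identity, all remaining predicate symbols as empty, and all remaining function symbols as constant functions with a fixed inert value. Thus every function symbol, including $g$, takes only inert values and depends only on the strings of its arguments.

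A $1$-cochain $\gamma$ acts on the domain. It fixes inert elements, and it adds $\gamma(e)$ to the bit of an element whose string names the edge $e$. This action is an involution. It preserves all functions, and all predicates other than $\Odd$.

\begin{definition}
A \emph{state} is a pair $(\chi,\nu)$, where $\chi$ is a chart and $\nu$ assigns to each variable in $V$ an element lying in $\chi$. An \emph{$x$-variant} of $(\chi,\nu)$ is a state
\[
(\chi',(\gamma\nu)[x\mapsto d]),
\]
where $d$ and all values of $\nu$ lie in $\chi'$, and $\gamma$ is a transition between $\chi$ and $\chi'$. \emph{Forcing} is defined by induction:
\begin{itemize}
\item an atom is forced at $((U,c),\nu)$ if it is true in $\calM_c$ under $\nu$;
\item the connectives are evaluated classically at each state;
\item $\exists xB$ (resp.\ $\forall xB$) is forced at a state if $B$ is forced at some (resp.\ every) $x$-variant of it.
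\end{itemize}
\end{definition}

Write $\nu(t)$ for the value of the term $t$. It lies in every chart in which all values of $\nu$ lie, and $(\gamma\nu)(t)=\gamma(\nu(t))$. The following lemma shows that forcing is compatible with both substitution and change of chart.

\begin{lemma}\label{lem:transport}
Let $(\chi_0,\nu_0)$ and $(\chi_1,\nu_1)$ be states, and let $\gamma_{01}$ be a transition between their charts. Let $\theta$ be a substitution that is free for $B$. If
\[
\nu_1(y)=\gamma_{01}(\nu_0(\theta y))\qquad\text{for every free variable $y$ of $B$,}
\]
then $(\chi_0,\nu_0)\Vdash B\theta$ if and only if $(\chi_1,\nu_1)\Vdash B$.
\end{lemma}

\begin{proof}
We use induction on $B$. The connectives are immediate.

$\bullet$ $B$ is atomic. The arguments on the two sides correspond under $\gamma_{01}$ and lie in both charts. Only $\Odd(x,\bar y)$ needs attention, and only when $\Face(x,\bar y)$ holds. The four edges then belong to both boxes, so the face does too. On this face, $\delta\gamma_{01}$ is the sum of the cochains of the two charts. The change of bits therefore cancels the change of cochain.

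$\bullet$ $B=\exists xB'$. We may assume that $\theta x=x$, and $x$ does not occur in $\theta y$ for any free variable $y$ of $B$. Suppose $B'\theta$ is forced at an $x$-variant $(\chi_2,\nu_2)$ of $(\chi_0,\nu_0)$, where
\[
\nu_2=(\gamma_{02}\nu_0)[x\mapsto d].
\]
Choose a chart $\chi_3$ in which $d$ and all values of $\nu_1$ lie. This is where we use the bound on $V$. Choose a transition $\gamma_{13}$ between $\chi_1$ and $\chi_3$. By Lemma~\ref{lem:square}, there is a transition $\gamma_{23}$ between $\chi_2$ and $\chi_3$ such that
\begin{equation}\label{eq:square}
\gamma_{01}+\gamma_{13}=\gamma_{02}+\gamma_{23}
\end{equation}
on the edges common to the four boxes. Put $\nu_3=(\gamma_{13}\nu_1)[x\mapsto\gamma_{23}d]$. Then $(\chi_3,\nu_3)$ is an $x$-variant of $(\chi_1,\nu_1)$.

Let $y$ be free in $B$. The element $\nu_0(\theta y)$ lies in $\chi_0$ and $\chi_2$. It has the same string as $\nu_1(y)$, so it also lies in $\chi_1$ and $\chi_3$. By \eqref{eq:square},
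\[
\nu_3(y)=\gamma_{13}\gamma_{01}\nu_0(\theta y)=\gamma_{23}\gamma_{02}\nu_0(\theta y)=\gamma_{23}\nu_2(\theta y).
\]
Also $\nu_3(x)=\gamma_{23}\nu_2(x)$. The induction hypothesis gives $(\chi_3,\nu_3)\Vdash B'$, and hence $(\chi_1,\nu_1)\Vdash B$.

Conversely, suppose $B'$ is forced at an $x$-variant $(\chi_3,(\gamma_{13}\nu_1)[x\mapsto d])$ of $(\chi_1,\nu_1)$. Choose $\chi_2$ in which $d$ and all values of $\nu_0$ lie, and transitions $\gamma_{02},\gamma_{23}$ satisfying \eqref{eq:square}. The same computation shows that $B'\theta$ is forced at $(\chi_2,(\gamma_{02}\nu_0)[x\mapsto\gamma_{23}d])$.

$\bullet$ $B=\forall xB'$. Use the same argument for variants at which the formula is not forced.
\end{proof}

Say that a sequent \emph{holds} if every state that forces its whole antecedent forces some formula of its succedent.

\begin{lemma}[Soundness]\label{lem:sound}
If all variables of an $\LK^=$-proof belong to $V$, then every sequent of the proof holds.
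\end{lemma}

\begin{proof}
The logical axioms, structural rules, propositional rules and cut are sound at each state. The equality axioms are quantifier-free and true in every $\calM_c$.

For $(\exists R)$, suppose $(\chi,\nu)\Vdash B[t/x]$. By Lemma~\ref{lem:transport} with the zero transition, $B$ is forced at $(\chi,\nu[x\mapsto\nu(t)])$. This is an $x$-variant of $(\chi,\nu)$.

For $(\exists L)$ with eigenvariable $z$, suppose that $(\chi,\nu)$ forces $\Gamma$ and $\exists xB$ but no formula of $\Delta$. Let $B$ be forced at the $x$-variant $(\chi',(\gamma\nu)[x\mapsto d])$, and put $\nu'=(\gamma\nu)[z\mapsto d]$. As $z$ is not free in $\exists xB$, Lemma~\ref{lem:transport} with the zero transition gives $(\chi',\nu')\Vdash B[z/x]$. As $z$ is not free in $\Gamma$ or $\Delta$, the same lemma with $\gamma$ shows that these formulas have the same values at $(\chi',\nu')$ as at $(\chi,\nu)$. So the premise does not hold.

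The rules for $\forall$ are dual.
\end{proof}

\subsection{The lower bound}

It remains to show that the semantics satisfies our inconsistent axioms.

\begin{lemma}\label{lem:H}
Suppose $V$ contains the variables of $A_h$. Then $H$ is forced at every state that gives the parameters intended values.
\end{lemma}

\begin{proof}
Passing to an $x$-variant preserves the strings of all other variables, and $x$ can be given any value. We distinguish three kinds of conjuncts.

$\bullet$ \emph{Conjuncts without $\Odd$.} A formula without $\Odd$ is forced at $(\chi,\nu)$ if and only if it is true under $\nu$ in the common reduct of the $\calM_c$. This follows by induction, because transitions are automorphisms of the reduct and the quantified variable can take any value. Hence these conjuncts are forced.

$\bullet$ \emph{The part of} (A1) \emph{concerning $\Odd$, and} (A10). These are universal closures of quantifier-free formulas that are true in every $\calM_c$ under every assignment. They are forced at every state.

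$\bullet$ (A11). Consider any state, and let $\omega$ be the $2$-cochain that is $1$ on the faces whose names belong to $X_{[\nu(w)]}$. By \eqref{eq:parity}, there is a cube $Z$ with $\delta\omega(Z)\neq\tau(Z)$. By successive variants, give the $x_j$ and $e_l$ values that name the faces and edges of $Z$. The atoms $\Face(x_j,\bar e^{\,j})$ are then forced.

Let $((U,c),\nu')$ be any state reached from there by variants for $y_1,\dots,y_{12}$, and suppose it forces all $y_l\sim e_l$. The box $U$ contains the twelve edges of $Z$, so it contains $Z$. Every edge of $Z$ belongs to two of its faces. Hence the bits cancel when we add the truth values of the six atoms $\Odd(x_j,\bar y^{\,j})$ modulo $2$, and the sum is $\delta c(Z)=\tau(Z)$. The truth values of the six atoms $x_j\in w$ add up to $\delta\omega(Z)$. The two sums differ, so one of the six equivalences fails, as required.
\end{proof}

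\begin{proof}[Proof of item 2 of Theorem~\ref{thm:speedup}]
Suppose $\ \Rightarrow A_h$ has an $\LK^=$-proof whose set $V$ of variables has at most $N-2$ elements. Choose an assignment that gives the parameters intended values, and a chart in which all its values lie. By Lemma~\ref{lem:H}, this state forces $H$. It is an $x$-variant of itself for each $x$, so it forces $\exists b_0\exists b_1\exists p_1\dots\exists p_h\,H$. Hence it does not force $A_h$, contradicting Lemma~\ref{lem:sound}. Every proof therefore contains at least $N-1\geq2^{2^h/3-2}$ variables.
\end{proof}

Theorems~\ref{thm:speedup} and~\ref{thm:main} are now proved.

\section{Variants}

We first show that, for our sentences, giving each Skolem term its own variable is optimal up to a polynomial.

\begin{proposition}
The shortest $\LK$-proof of $\ \Rightarrow A_h$ has size $2^{\Theta(2^h)}$.
\end{proposition}

\begin{proof}
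Only the upper bound remains. Take a variable $a_\sigma$ for each string $\sigma$ of length $2^j$ with $j\leq h$, where $a_0=b_0$ and $a_1=b_1$. Assume $H$ and the formulas $Q(a_\sigma,a_{\sigma'},a_{\sigma\sigma'})$ for all $\sigma,\sigma'$ of the same length $2^j<m$. By induction on $j$, axioms (A3)--(A5) show that the $a_\sigma$ with $\sigma$ of length $2^j$ satisfy $\Len(p_j,\cdot)$, are pairwise $\sim$-inequivalent, and represent every $x$ with $\Len(p_j,x)$. These case distinctions have size $2^{O(m)}$.

Let $G(u)$ be the disjunction of $u\approx a_\sigma$ over the strings of length $m$. We obtain $\Rep(G,\approx,p_h)$, and Lemma~\ref{lem:norep} gives a contradiction. Finally, discharge the additional assumptions against (A2), longest strings first, as in Lemma~\ref{lem:discharge}.
\end{proof}

\begin{remark}
The speed-up also applies to structural and Andrews Skolemization of a whole sentence, as defined in \cite{BGIJ}. Take the version of $A_h$ without function symbols. Both methods turn (A2) into \eqref{eq:F} and the parameters into constants, and every other Skolemized conjunct of $H$ implies the original one by a proof of constant size. So both Skolem forms of $A_h$ have proofs of size $O(h^22^h)$.
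\end{remark}

The characterization does not depend on classical logic.

\begin{corollary}
Theorem~\ref{thm:main} holds with $\LJ$ in place of $\LK$.
\end{corollary}

\begin{proof}
$(\Leftarrow)$ The construction of Section~\ref{sec:unary} transforms single-conclusion proofs into single-conclusion proofs.

$(\Rightarrow)$ Write $B^{\neg\neg}$ for the G\"odel--Gentzen translation of $B$. It turns $\LK$-proofs into $\LJ$-proofs with cut at polynomial cost. For both choices of $\phi$, the sentence $\Sk_\phi$ intuitionistically implies its translation. Hence $\Sk_\phi\Rightarrow A_h^{\neg\neg}$ has an $\LJ$-proof of size $2^{O(h)}$. On the other hand, an $\LJ$-proof of $\forall\bar x\exists y\,\phi\Rightarrow A_h^{\neg\neg}$ extends to an $\LK$-proof of $\ \Rightarrow A_h$ with $O(h)$ further variables. Its size is therefore $2^{\Omega(2^h)}$.
\end{proof}

Finally, let $\LK^{\mathrm{def}}$ be $\LK$ with definitions. A proof may use initial sequents $\ \Rightarrow\forall\bar x\,(D_i(\bar x)\leftrightarrow B_i(\bar x))$. Here $D_1,D_2,\dots$ are distinct predicate symbols absent from the end-sequent, the free variables of $B_i$ are among $\bar x$, and $B_i$ contains no $D_j$ with $j\geq i$. This calculus still has no equality, and in it the speed-up is doubly exponential.

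\begin{corollary}\label{cor:def}
The sequent $\Sk_\phi\Rightarrow A_h$ has an $\LK^{\mathrm{def}}$-proof of size $O(h^3)$. Every $\LK^{\mathrm{def}}$-proof of $\ \Rightarrow A_h$ has size $2^{\Omega(2^h)}$.
\end{corollary}

\begin{proof}
Introduce $E_i$ and $G_j$ by definitions, with $b_0,b_1$ as additional arguments. Each instance of Lemma~\ref{lem:rep} then has a proof of constant size from these definitions, and Lemma~\ref{lem:norep} applies with $n=O(1)$. This gives the upper bound.

Given a proof of size $s$, unfold its definitions, using for each $B_i$ bound variables that occur nowhere else. No variable is captured, because no definition is unfolded inside itself. The defining sequents become equivalences between alphabetic variants, which can be proved with $O(s)$ further variables. The result is an $\LK$-proof with $O(s)$ distinct variables, and item 2 of Theorem~\ref{thm:speedup} applies.
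\end{proof}

\section{Conclusion and Future Work}

In logic without equality, the arities of the function symbols decide whether deSkolemization is polynomial. A unary Skolem term depends on at most one variable, so its replacement can be quantified together with that variable. With a binary symbol, a short cut formula can describe exponentially many choices, and no rearrangement of the proof avoids exponentially many variables.

The cut formulas in our short proofs have an unbounded number of quantifier alternations, whereas resolution proofs can be deSkolemized polynomially \cite{deNivelle}. It would be useful to know the least quantifier complexity of cuts at which a superpolynomial cost appears. We also leave open whether the factor $\log^2s$ in the exponent of our lower bound can be removed.

\end{document}
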